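\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{colonequals}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Kal}{K^{\textup{al}}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Prym}{Prym}

\begin{document}

\title{A Prym variety over $\Q(\sqrt{61})$ and its dual modular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mascot, Sijsling, and Voight found a plane quartic over $\Q(\sqrt{61})$ whose Prym surface is modular and has everywhere good reduction. We give a proof that can be checked by hand, by showing that their quartic is a bigonal dual of a modular curve. We obtain every assertion of their theorem except the last, that the isogeny class contains no principally polarized surface; this one we disprove and correct.
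\end{abstract}

\maketitle

\section{Introduction}

Every nonzero abelian variety over $\Q$ has a prime of bad reduction, by work of Abrashkin \cite{Abrashkin} and Fontaine \cite{Fontaine}. Over real quadratic fields this is no longer so, and a classical source of examples is a construction of Shimura \cite[\S 7.7]{Shimura}. In level $61$ it starts from the abelian fourfold attached to the newforms of weight $2$ with quadratic character. Over $\Q(\sqrt{61})$, this fourfold is isogenous to the square of a surface $A_{61}$.

Demb\'el\'e--Kumar \cite{DK} found equations for several surfaces of this kind, but set $A_{61}$ aside because its natural polarization has type $(1,2)$. Mascot--Sijsling--Voight \cite{MSV} later realized it, up to isogeny, as the Prym variety of an explicit quartic. We give a short proof of their result, in the following corrected form.

\begin{thm}\label{thm:main}
Write $K \colonequals \Q(\sqrt{61})$ and $\nu \colonequals (1+\sqrt{61})/2$, and consider the quartic $X \subset \PP^2_K$ cut out by
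\begin{equation}\label{eqn:F}
\begin{aligned}
F &\colonequals (5\nu+17)x^4-(14\nu+48)x^2y^2+(8\nu+28)x^2yz-(4\nu+14)x^2z^2\\
&\qquad +(10\nu+33)y^4-(12\nu+44)y^3z+(2\nu+26)y^2z^2\\
&\qquad +(4\nu-16)yz^3+(\nu-6)z^4.
\end{aligned}
\end{equation}
\begin{enumerate}
\item $X$ is a smooth curve of genus $3$, and $(2)$ is its unique prime of bad reduction.
\item Its quotient by the involution $\iota\colon (x:y:z)\mapsto(-x:y:z)$ is the elliptic curve
\[ E\colon -(10\nu+34)y^2=x^3-\nu x^2+(1-\nu)x-1, \]
whose conductor is $(64)$.
\item The Prym surface $A \colonequals \ker(\Jac(X)\to\Jac(E))$ has good reduction at every prime of $K$, and $\Jac(X)\sim A\times E$ over $K$.
\item We have $\End(A)=\End(A_{\Kal})\simeq\Z[\sqrt3]$, so that $A$ is of $\GL_2$-type, and $A\sim A_{61}$ over $K$.
\item There is a polarization of type $(1,2)$ on $A$ over $K$, and there is no principal one, even over $\Kal$. Every $K$-isogeny from $A$ to a principally polarized surface has degree divisible by $11$.
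\item There is a point $P\in A(K)$ of order $11$ such that $A/\langle P\rangle$ has a principal polarization over $K$.
\end{enumerate}
\end{thm}

Parts (a)--(d) and the existence of the $(1,2)$-polarization are exactly as in \cite[Theorem 1.1]{MSV}. That theorem ends by asserting that no surface $K$-isogenous to $A$ has a principal polarization over $K$. \emph{By} (f), \emph{this assertion is false}; by (e), it holds for isogenies of degree prime to $11$. The error lies in the last paragraph of the proof in \cite{MSV}. There the pullback of a $(1,2)$-polarization along an isogeny $\varphi$ is given the degree $2(\deg\varphi)^2$, whereas in the normalization being used its degree is $2\deg\varphi$.

The proof in \cite{MSV} rests on three machine computations: a Gr\"obner basis, a certified endomorphism of $\Jac(X)$, and a Faltings--Serre comparison involving a field of degree $12$. We need none of them. Let $Y$ be the Atkin--Lehner quotient of the modular curve $X_H(61)$, where $H$ is the group of squares modulo $61$. This is again a plane quartic with an involution. The equations of $X$ and $Y$ can be written as symmetric $4\times4$ matrices, and our main observation is that these matrices can be chosen to be \emph{inverse to each other}. It follows that $A$ is isomorphic to a quotient of $\Jac(Y)$. Thus $A$ is modular and has good reduction at $(2)$, the endomorphism $\sqrt3$ is the Hecke operator $T_3+1$, and the point of order $11$ comes from the two cusps of $Y$. The only data on modular forms that we take from tables are two dimensions and the Fourier coefficients in \eqref{eqn:xi} and \eqref{eqn:f}.

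The tools are classical. The duality we use is that of Pantazis \cite{Pantazis} and Barth \cite{Barth} for Donagi's bigonal construction. Ikeda \cite{Ikeda} gave equations for the dual curves over $\mathbb{C}$, and Laga--Shnidman \cite{LS} applied the duality to arithmetic questions. We prove it in a matrix form that keeps track of the ground field. The use of Atkin--Lehner eigenforms as differentials on Shimura's varieties goes back to Cremona \cite{Cremona} (see also \cite[\S 4.1.1]{DK}), and finding canonical models from $q$-expansions is a standard technique \cite{Galbraith}. The norm obstruction to principal polarizations is that of Gonz\'alez--Gu\`ardia--Rotger \cite{GGR}, as in \cite{DK,MSV}.

\subsection*{Contents}
Section \ref{sec:quartic} rewrites the equation of $X$ and proves (a) and (b). Section \ref{sec:modular} finds the equation of $Y$, and Section \ref{sec:dual} shows that the two curves are dual. The remaining parts of Theorem \ref{thm:main} are deduced in Section \ref{sec:verify}.

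\section{Rewriting the quartic}\label{sec:quartic}

In this section, we complete the square in $F$ and read off the reduction of $X$ and $E$.

\subsection*{Conventions}
We write $\Kal$ for an algebraic closure of $K$ and $\Gal_K$ for its Galois group over $K$. We have $\nu^2=\nu+15$, and we put
\[ \eps\colonequals 5\nu+17,\qquad e\colonequals\nu-4,\qquad \theta\colonequals 7-\nu. \]
Then $\eps$ is a unit of norm $-1$, and
\[ \eps^2=39\eps+1,\quad \eps e^2=9-\theta,\quad \eps e^3=\theta,\quad \theta^2=13\theta-27,\quad \sqrt{61}=13-2\theta. \]
The field $K$ has narrow class number $1$, and $2$ is inert in it.

Let $C$ be a smooth plane quartic whose equation is even in the first coordinate, and let $\iota$ change the sign of that coordinate. We use the following standard facts \cite{MumfordPrym,Barth}. The curve $C/\iota$ has genus $1$. The kernel $\Prym(C)$ of $1+\iota$ on $\Jac(C)$ is an abelian surface, equal to the kernel of the norm map, and $\Jac(C)\sim\Prym(C)\times\Jac(C/\iota)$. Its dual is
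\[ \Prym(C)^\vee=\Jac(C)/(1+\iota)\Jac(C), \]
and the natural map $\Prym(C)\to\Prym(C)^\vee$ is a polarization of type $(1,2)$. By the degree of a polarization we mean its degree as an isogeny, which here is $4$.

\subsection*{Reduction}
Write $F=\eps x^4-2h(y,z)x^2+r(y,z)$. Expanding $h^2-\eps r$ gives
\begin{equation}\label{eqn:square}
\eps F=(\eps x^2-h)^2-8\eps z\,g(y,z),\qquad g\colonequals y^3+\nu y^2z+(1-\nu)yz^2+z^3.
\end{equation}

\begin{proposition}\label{prop:ab}
Parts \textup{(a)} and \textup{(b)} of Theorem \textup{\ref{thm:main}} hold.
\end{proposition}

\begin{proof}
The cubic $g$ has discriminant $-2^8$. The binary quartic $r$ has classical invariants $I=208$ and $J=-5504\sqrt{61}$, so its discriminant is $(4I^3-J^2)/27=-2^{26}$. Hence neither $zg$ nor $r$ has a repeated factor, over $K$ or modulo an odd prime. At a singular point of $F=0$ we have $4x(\eps x^2-h)=0$ and $(y,z)\neq(0,0)$. If $x=0$, then $(y:z)$ is a repeated root of $r$. If $\eps x^2=h$, it is a repeated root of $zg$, by \eqref{eqn:square}. So $X$ is smooth, with good reduction away from $(2)$.

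By \eqref{eqn:square}, the quotient $X/\iota$ is the curve $u^2=8\eps g(y,1)$. Substituting $(-x,4\eps y)$ for $(y,u)$ gives the equation in (b). Substituting $(e+2U/\eps,\,8V/\eps)$ instead gives
\[ V^2=g_0(U)\colonequals U^3+(14\nu+48)U^2+(32\nu+109)U+2\eps^2, \]
an integral model of discriminant $-2^6\eps^6$. We have
\[ g_0(1)=436\nu+1486\equiv2\pmod 4,\qquad g_0'(1)=60\nu+208\equiv0\pmod2, \]
so Tate's algorithm stops at type II at the prime $(2)$. By Ogg's formula the conductor exponent is $6$ \cite[IV.9.4, IV.11.1]{Silverman}. In particular $E$ has bad reduction at $(2)$, and therefore so do $\Jac(X)$ and $X$.
\end{proof}

\subsection*{The matrix of $X$}
In the coordinates $s\colonequals2z$ and $t\colonequals y/e-z$, equation \eqref{eqn:square} becomes
\[ \eps F=(\eps x^2-3s^2-\theta st-9t^2)^2-4s(2s^3+\theta s^2t+18st^2+\theta t^3). \]
In other words, $\eps F=vNv^\tp$, where
\begin{equation}\label{eqn:N}
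v\colonequals(\eps x^2,s^2,st,t^2),\qquad
N\colonequals\begin{pmatrix}
1&-3&-\theta&-9\\[2pt]
-3&1&\theta&3+\frac43\theta\\[2pt]
-\theta&\theta&\frac{31}3\theta-51&7\theta\\[2pt]
-9&3+\frac43\theta&7\theta&81
\end{pmatrix}.
\end{equation}

\section{Computing an equation for the modular curve}\label{sec:modular}

We now introduce the curve $Y$ and determine its canonical model.

\subsection*{Setup}
Let $\chi$ be the quadratic character modulo $61$, and let $H\colonequals\ker\chi$. Let $X_H$ be the quotient of $X_1(61)$ by the diamond operators in $H$. We take the model over $\Q$ in which the cusp $\infty$ is rational, so that the field of definition of a differential can be read from its $q$-expansion. The holomorphic differentials on $X_H$ form the space $S_2(\Gamma_0(61))\oplus S_2(\Gamma_0(61),\chi)$.

The diamond operator $\iota\colonequals\langle2\rangle$ acts on these two summands by $1$ and $-1$. It commutes with the Atkin--Lehner involution $w$, which is defined over $K$ \cite[\S 7.7]{Shimura}. The group $\langle\iota,w\rangle$ permutes the four cusps simply transitively. Put
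\[ Y\colonequals X_H/\langle w\rangle. \]
This is a curve over $K$ with an involution $\iota$ and two distinct $K$-rational cusps $\infty$ and $\iota\infty$, and $q$ is a local parameter at $\infty$.

We use two entries of the tables of newforms \cite[\textsf{61.2.a.a}, \textsf{61.2.b.a}]{LMFDB}. The $w$-invariant part of $S_2(\Gamma_0(61))$ is spanned by
\begin{equation}\label{eqn:xi}
\xi=q-q^2-2q^3-q^4-3q^5+O(q^6).
\end{equation}
The space $S_2(\Gamma_0(61),\chi)$ is spanned by the four conjugates of a newform $f=\sum a_nq^n$ with coefficients in $\Q(\alpha)$, where $\alpha^2=\sqrt3-4$ and
\begin{equation}\label{eqn:f}
a_2=\alpha,\qquad a_3=\sqrt3-1,\qquad a_5=-\sqrt3,\qquad a_{61}=2-3\sqrt3+(3+\sqrt3)\alpha.
\end{equation}
Let $A_f$ be the associated fourfold. Shimura's surface is $A_{61}\colonequals(1+w)A_f$. Since $T_2$ is an isogeny of $A_f$ that anticommutes with $w$, we have $A_f\sim A_{61}^2$ over $K$.

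\subsection*{The differentials on $Y$}
Write $f=f_0+\alpha f_1$, where $f_0$ and $f_1$ have coefficients in $\Q(\sqrt3)$. As $a_4=a_2^2+2$ and $a_6=a_2a_3$, we have
\begin{align*}
f_0&=q+(\sqrt3-1)q^3+(\sqrt3-2)q^4-\sqrt3q^5+O(q^7),\\
f_1&=q^2+(\sqrt3-1)q^6+O(q^7).
\end{align*}
Each conjugate of $f$ satisfies $f|w=(\overline{a_{61}}/\sqrt{61})\overline f$, where the bar conjugates the coefficients \cite[Theorem 2.1]{AL}. This gives $\sqrt{61}\,f_1|w=-(3+\sqrt3)f_0-(2-3\sqrt3)f_1$. So the invariant form $f_1+f_1|w$ is a nonzero multiple of $f_0+\kappa f_1$, where
\[ \kappa\colonequals\frac{2-3\sqrt3-\sqrt{61}}{3+\sqrt3}=\theta-4+\frac{1-\theta}{3}\sqrt3. \]
Write $f_0+\kappa f_1=\eta+\sqrt3\,\zeta$ with $\eta,\zeta\in K[[q]]$. The calculation holds for both signs of $\sqrt3$, so $\eta$ and $\zeta$ are a basis for the $w$-invariant part of $S_2(\Gamma_0(61),\chi)$. With $Z\colonequals3\zeta$, we get
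\begin{align*}
\eta&=q+(\theta-4)q^2-q^3-2q^4+O(q^6),\\
Z&=(1-\theta)q^2+3q^3+3q^4-3q^5+(4\theta-13)q^6+O(q^7).
\end{align*}
Thus $Y$ has genus $3$, with differentials $\xi,\eta,\zeta$, and $Y/\iota$ has genus $1$, with differential $\xi$.

\subsection*{The matrix of $Y$}

\begin{proposition}\label{prop:Y}
The map $(\xi:\eta:\zeta)$ is an isomorphism over $K$ from $Y$ to the smooth quartic $G=0$, where
\begin{align*}
G&\colonequals(13-2\theta)\xi^4+2\xi^2\bigl(9\eta^2+4\theta\eta\zeta+(24\theta-207)\zeta^2\bigr)+(2\theta-31)\eta^4\\
&\qquad+(72-16\theta)\eta^3\zeta+(558-84\theta)\eta^2\zeta^2+(216-64\theta)\eta\zeta^3+(81-30\theta)\zeta^4.
\end{align*}
\end{proposition}

\begin{proof}
The function $\tau\colonequals Z/\eta$ is nonconstant and $\iota$-invariant, and its degree on $Y$ is at most $4$. So it has degree $2$ on the genus $1$ curve $Y/\iota$. Let $\tau'$ be the ratio of $\mathrm{d}\tau$ to the holomorphic differential $\xi\,\mathrm{d}q/q$. Then $\tau$ and $\tau'$ generate the function field of $Y/\iota$, and $(\tau')^2$ is a polynomial in $\tau$ of degree at most $4$. Therefore the square of
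\[ W\colonequals\eta^2\tau'=\frac q\xi\Bigl(\eta\frac{\mathrm{d}Z}{\mathrm{d}q}-Z\frac{\mathrm{d}\eta}{\mathrm{d}q}\Bigr) \]
is a quartic form in $\eta$ and $Z$. In particular, $W$ is a holomorphic $\iota$-invariant quadratic differential on $Y$. The expansions above give the following coefficients.
\[
\begin{array}{c|ccccc}
&q^2&q^3&q^4&q^5&q^6\\ \hline
\xi^2&1&-2&-3&2&0\\
\eta^2&1&2\theta-8&5\theta-13&4-2\theta&17-4\theta\\
\eta Z&0&1-\theta&26-8\theta&4\theta-10&5\theta-20\\
Z^2&0&0&11\theta-26&6-6\theta&15-6\theta\\
W&1-\theta&7-\theta&7-\theta&-10-2\theta&3\theta-12\\[8pt]
&q^4&q^5&q^6&q^7&q^8\\ \hline
\eta^4&1&4\theta-16&30\theta-70&124\theta-324&131\theta-320\\
\eta^3Z&0&1-\theta&72-24\theta&336-135\theta&536-209\theta\\
\eta^2Z^2&0&0&11\theta-26&140\theta-380&340\theta-856\\
\eta Z^3&0&0&0&271-106\theta&1544-584\theta\\
Z^4&0&0&0&0&1001\theta-2591\\
W^2&11\theta-26&10\theta-40&9\theta-18&66\theta-84&-88-5\theta
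\end{array}
\]
The second block is triangular, so it determines the quartic form:
\begin{equation}\label{eqn:W2}
\begin{aligned}
3W^2&=(33\theta-78)\eta^4+(90\theta-234)\eta^3Z+(90\theta-249)\eta^2Z^2\\
&\qquad+(38\theta-102)\eta Z^3+(5\theta-6)Z^4.
\end{aligned}
\end{equation}
The first block shows that the relation
\begin{equation}\label{eqn:W}
(39-6\theta)\xi^2+27\eta^2+4\theta\eta Z+(8\theta-69)Z^2+(42-4\theta)W=0
\end{equation}
holds modulo $q^7$. Its left side is thus a holomorphic quadratic differential vanishing to order at least $5$ at $\infty$, and by invariance also at $\iota\infty$. A nonzero one has only $8$ zeros, so \eqref{eqn:W} holds exactly.

Eliminating $W$ between \eqref{eqn:W2} and \eqref{eqn:W} gives $9(13-2\theta)G=0$. By \eqref{eqn:W} the field $K(\tau,\xi/\eta)$ contains $\tau'$. Since $\xi/\eta$ is not $\iota$-invariant, this field is all of $K(Y)$. So the image of $Y$ is a plane curve of degree at most $4$ and geometric genus $3$, that is, a smooth quartic.
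\end{proof}

Put $b\colonequals3/(2\theta-18)=-3/(2\eps e^2)$ and $v^*\colonequals(b\xi^2,\zeta^2,-2\eta\zeta,\eta^2)$. Then $G=v^*M(v^*)^\tp$, where
\begin{equation}\label{eqn:M}
M\colonequals\begin{pmatrix}
192-\frac{172}9\theta&810-74\theta&36-\frac{16}3\theta&6\theta-54\\[2pt]
810-74\theta&81-30\theta&16\theta-54&111-\frac{46}3\theta\\[2pt]
36-\frac{16}3\theta&16\theta-54&84-\frac{40}3\theta&4\theta-18\\[2pt]
6\theta-54&111-\frac{46}3\theta&4\theta-18&2\theta-31
\end{pmatrix}.
\end{equation}

\section{Dualizing the cover}\label{sec:dual}

In this section, we show that inverting the matrix of a quartic dualizes its Prym variety, and we apply this to $X$ and $Y$.

\subsection*{Dual quadrics}
The following is the Barth--Pantazis duality in the form we need. In it, $N$, $b$, $X$, and $Y$ are arbitrary.

\begin{proposition}\label{prop:dual}
Let $N\in\GL_4(K)$ be symmetric, and let $a,b\in K^\times$ be such that $-ab\det N$ is a square in $K$. Put $v=(ax^2,s^2,st,t^2)$ and $v^*=(b\xi^2,\zeta^2,-2\eta\zeta,\eta^2)$. If the quartics
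\[ X\colon vNv^\tp=0\qquad\text{and}\qquad Y\colon v^*N^{-1}(v^*)^\tp=0 \]
are smooth, then $\Prym(X)\simeq\Prym(Y)^\vee$ over $K$.
\end{proposition}

\begin{proof}
We first work over $\Kal$. Choose $d$ with $d^2=-ab$, and attach to $Q=(\xi:\eta:\zeta)$ the line $L_Q\colon d\xi x+\zeta s-\eta t=0$ in the plane of $X$. Then $L_{\iota Q}=\iota L_Q$. The map $v$ identifies $\PP^2/\iota$ with a quadric cone in $\PP^3$, and $v^*$ does the same in the dual space. Since
\[ v\cdot v^*=(\zeta s-\eta t)^2-d^2\xi^2x^2, \]
the plane $v^*(Q)$ pulls back under $v$ to $L_Q+\iota L_Q$.

Let $S\subset\PP^3$ be the smooth quadric with matrix $N$. Then $P\in X$ if and only if $v(P)\in S$, and $Q\in Y$ if and only if the plane $v^*(Q)$ is tangent to $S$. Choose one of the two rulings $R\simeq\PP^1$ of $S$. Each point of $S$ lies on one line of $R$, and each tangent plane contains one. This gives $\iota$-invariant maps $X\to R\leftarrow Y$. Both have degree $4$, because the cones cut out $X/\iota$ and $Y/\iota$ as curves of type $(2,2)$ on $S$ and on its dual.

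Let $P_1,\iota P_1,P_2,\iota P_2$ be the points of $X$ above a general line $m\in R$, and let $Q$ be one of the four points of $Y$ above $m$. The plane $v^*(Q)$ contains $m$, so $L_Q$ passes through $P_i$ or $\iota P_i$ for each $i$. It does not pass through both, as $L_Q\neq\iota L_Q$. The four lines $L_Q$ are therefore exactly the four lines joining $\{P_1,\iota P_1\}$ to $\{P_2,\iota P_2\}$. Let $Q_1$ correspond to the line through $P_1$ and $P_2$, and $Q_2$ to the line through $P_1$ and $\iota P_2$.

Incidence within these fibers is a correspondence between $X$ and $Y$ that commutes with $\iota$. In its two directions it is given by
\[ \gamma(Q_1)=P_1+P_2,\qquad\gamma(Q_2)=P_1+\iota P_2,\qquad\gamma'(P_1)=Q_1+Q_2. \]
Each of the divisors $\gamma(Q_1+\iota Q_1)$, $\gamma'(P_1+\iota P_1)$, and $\gamma\gamma'(P_1)-(P_1-\iota P_1)$ is a full fiber above $m$, so its class does not depend on $m$. On Jacobians we conclude that
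\[ \gamma(1+\iota)=(1+\iota)\gamma=0,\qquad\gamma'(1+\iota)=(1+\iota)\gamma'=0,\qquad\gamma\gamma'=1-\iota. \]
We obtain homomorphisms
\[ \Prym(X)\longrightarrow\Prym(X)^\vee\xrightarrow{\ \gamma'\ }\Prym(Y)\longrightarrow\Prym(Y)^\vee\xrightarrow{\ \gamma\ }\Prym(X) \]
whose composite is multiplication by $2$, of degree $16$. The two unlabeled arrows have degree $4$, so $\gamma$ is an isomorphism.

It remains to descend $\gamma$, which depends only on the choices of $d$ and $R$. Changing the sign of $d$ replaces $\gamma$ by $\iota\gamma=-\gamma$. Changing the ruling also replaces $\gamma$ by $-\gamma$. Indeed, for general $Q\in Y$ the plane $v^*(Q)$ meets $S$ in one line from each ruling, so $L_Q+\iota L_Q$ cuts out on $X$ the sum of the two corresponding fibers. Each point of these fibers lies on just one of $L_Q$ and $\iota L_Q$. Hence the two divisors $\gamma(Q)$ add up to $L_Q\cdot X$, whose class is constant. Finally, the field of definition of each ruling is $K(\sqrt{\det N})=K(d)$. So an element of $\Gal_K$ changes both choices or neither, and in either case it fixes $\gamma$.
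\end{proof}

\subsection*{Our pair of curves}
We return to the curves of Sections \ref{sec:quartic} and \ref{sec:modular}. From \eqref{eqn:N}, \eqref{eqn:M}, and $\theta^2=13\theta-27$ we find
\[ NM=\Bigl(\frac{1640}9\theta-1896\Bigr)I_4,\qquad\det N=\frac{32}{27}(135-13\theta)^2. \]
With $a=\eps$ we have $-ab=3/(2e^2)$, so $-ab\det N$ is the square of $4(135-13\theta)/(3e)$. Proposition \ref{prop:dual} now gives an isomorphism over $K$:
\begin{equation}\label{eqn:key}
A\simeq\Prym(Y)^\vee=\Jac(Y)/(1+\iota)\Jac(Y).
\end{equation}

\section{Verifying the properties of the Prym variety}\label{sec:verify}

We first deduce (c) and (d) from \eqref{eqn:key}. We then examine the rational subgroups of $A$, which govern the polarizations in its isogeny class.

\subsection*{Good reduction and endomorphisms}

\begin{proposition}\label{prop:cd}
Parts \textup{(c)} and \textup{(d)} of Theorem \textup{\ref{thm:main}} hold.
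\end{proposition}

\begin{proof}
The splitting of $\Jac(X)$ was recalled in Section \ref{sec:quartic}. By \eqref{eqn:key}, the surface $A$ is $K$-isogenous to the part of $\Jac(X_H)$ on which $w=1$ and $\iota=-1$, that is, to $A_{61}$. As an isogeny factor of $J_1(61)$ over $K$, it has good reduction away from $61$. As an isogeny factor of $\Jac(X)$, it has good reduction away from $2$. This proves (c).

The double cover $X_H\to Y$ is ramified, since $w$ fixes the point $i/\sqrt{61}$. So pullback identifies $\Jac(Y)$ with $(1+w)\Jac(X_H)$. Since $3\equiv8^2\pmod{61}$ lies in $H$, the Hecke operator $T_3$ commutes with $w$ as well as with $\iota$. It therefore acts over $K$ on $\Jac(Y)$, on $\Prym(Y)$, and by \eqref{eqn:key} on $A$. On the last two we have $(T_3+1)^2=3$, by \eqref{eqn:f}. Hence $\Z[\sqrt3]\subseteq\End(A)$, with $\sqrt3=T_3+1$.

The form $f$ does not have complex multiplication, as no imaginary quadratic discriminant divides $61$. For such a form, Ribet \cite[Theorem 5.1]{Ribet} shows that the geometric endomorphism algebra of $A_f$ is central simple over the field generated by the numbers $a_p^2/\chi(p)$ for $p\neq61$, and that the coefficient field is a maximal subfield. These numbers are totally real and include $4-\sqrt3$, so the center is $\Q(\sqrt3)$ and the algebra has dimension $8$ over $\Q$. As $A_f\sim A^2$, it follows that $\End(A_{\Kal})$ has rank $2$. It contains the maximal order $\Z[\sqrt3]$, so the two are equal.
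\end{proof}

\subsection*{Rational subgroups}

\begin{proposition}\label{prop:torsion}
There is a point $P\in A(K)$ of order $11$ with $(5-\sqrt3)P=0$.
\end{proposition}

\begin{proof}
Let $c\in\Prym(Y)(K)$ be the class of $\infty-\iota\infty$. Since $3\in H$, the operator $T_3$ multiplies each cusp of $X_H$ by $4$. So $c$ is killed by $4-T_3=5-\sqrt3$, and hence by its norm $22$. Also $2c\neq0$, because a smooth quartic has no function of degree $2$. Thus $2c$ has order $11$, and so does its image $P$ under the isogeny $\Prym(Y)\to A$ of degree $4$.
\end{proof}

The next proof is the usual analysis of isogeny characters, in the manner of Serre \cite[\S 5]{Serre}.

\begin{proposition}\label{prop:characters}
If $\ell\notin\{11,13,61\}$ is prime, then every composition factor of the $\Gal_K$-module $A[\ell]$ has even dimension over $\F_\ell$.
\end{proposition}

\begin{proof}
Suppose not. As $A[\ell]$ has dimension $4$, some factor is then a character $\psi\colon\Gal_K\to\F_\ell^\times$. By \eqref{eqn:f} and the Eichler--Shimura relation, the Frobenius polynomial of $A$ is $T^4+5T^2+16$ at $(2)$ and $T^4+7T^2+25$ at the primes above $5$. The first has no root modulo $3$ and the second has none modulo $2$, so $\ell\geq5$. By the Weil pairing, $\omega/\psi$ is a factor too, where $\omega$ is the cyclotomic character.

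Since $A$ has everywhere good reduction, $\psi$ comes from a finite flat group scheme of order $\ell$ over $\Z[\nu]$, and is unramified away from $\ell$. Since $\ell$ is unramified in $K$, this group scheme is \'etale or multiplicative at each $\p\mid\ell$ \cite{TO}. So on inertia at $\p$ we have $\psi=1$ or $\psi=\omega$.

If $\psi$ or $\omega/\psi$ is unramified at all finite primes, then it is trivial, as $K$ has narrow class number $1$. The Frobenius polynomial at $(2)$ then gives $\ell\mid1+5+16=22$. Otherwise $\ell$ splits, and $\psi$ is ramified at exactly one $\p\mid\ell$. Artin reciprocity for the totally positive unit $\eps^2$ then gives $\p\mid\eps^2-1=39\eps$. Both conclusions contradict the choice of $\ell$.
\end{proof}

\subsection*{Polarizations}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
After Propositions \ref{prop:ab} and \ref{prop:cd}, only (e) and (f) remain. Let $\lambda\colon A\to A^\vee$ be the Prym polarization, which has type $(1,2)$ and is defined over $K$. Its Rosati involution is trivial on the real field $\Q(\sqrt3)$. So by (d), the polarizations of $A_{\Kal}$ are the homomorphisms of the form $\lambda u$ with $u\in\Q(\sqrt3)$ totally positive \cite[\S 21]{MumfordAV}. We have $\deg(\lambda u)=4\Nm(u)^2$, where $\Nm$ is the norm from $\Q(\sqrt3)$.

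Let $\varphi\colon A\to A'$ be a $K$-isogeny, and suppose that $A'$ has a principal polarization $\lambda'$ over $\Kal$. Writing $\varphi^\vee\lambda'\varphi=\lambda u$ and taking degrees, we get
\[ \deg\varphi=2\Nm(u). \]
Now $2$ is not a norm, as one sees by considering $x^2-3y^2=2z^2$ at the prime $3$. So $\deg\varphi$ is not a norm. On the other hand, if $11\nmid\deg\varphi$, then by Proposition \ref{prop:characters} the order of each composition factor of $\ker\varphi$ is a square, or $13=\Nm(4+\sqrt3)$, or $61=\Nm(8+\sqrt3)$. Then $\deg\varphi$ would be a norm. Hence $11\mid\deg\varphi$; in particular, $\varphi$ cannot be the identity. This proves (e).

For (f), note that $\ker\lambda\simeq(\Z/2\Z)^2$ is stable under both $\Gal_K$ and $\Z[\sqrt3]$. The element $1+\sqrt3$ acts nilpotently on it, and the image cannot have order $2$, by Proposition \ref{prop:characters}. Comparing orders, we get $\ker\lambda=A[1+\sqrt3]$. Since $5-\sqrt3=(\sqrt3-1)(1+2\sqrt3)$, it follows that $\lambda\circ(5-\sqrt3)$ kills $A[2]$. As $5-\sqrt3$ is totally positive,
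\[ \mu\colonequals\lambda\circ\frac{5-\sqrt3}2 \]
is a polarization of $A$ over $K$, of degree $4\cdot(11/2)^2=11^2$.

The point $P$ of Proposition \ref{prop:torsion} has odd order and is killed by $2\mu$, so it lies in $\ker\mu$. The group $\langle P\rangle$ is cyclic, hence isotropic for the alternating pairing on $\ker\mu$. Therefore $\mu$ is the pullback of a polarization on $A/\langle P\rangle$ \cite[\S 23]{MumfordAV}. This polarization is unique, so it is defined over $K$, and its degree is $11^2/11^2=1$.
\end{proof}

\end{document}
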